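\documentclass[12pt]{amsart}
\usepackage{geometry, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\leq{\leqslant} \def\geq{\geqslant}
\begin{document}

\title[$L^1$ means without smoothing]{$L^1$ means of the Liouville exponential sum without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Pandey and Radziwi\l\l{} that the exponential sum of length $X$ formed with the Liouville function has $L^1$ norm $\gg_{\varepsilon} X^{1/4 - \varepsilon}$. It uses only a classical Lambert series, the bound for a geometric sum, and Chebyshev's estimate for primes.

With a different explicit weight, the same argument recovers their bound $\gg X^{\beta/2 - \varepsilon}$, where $\beta$ is the real part of any zero of a Dirichlet $L$-function, for both the Liouville and the M\"obius function.
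\end{abstract}

\maketitle

\section{Introduction}

For an arithmetic function $f$, consider the $L^1$ norm
$$
I_f(X) := \int_{0}^{1} \Big | \sum_{n \leq X} f(n) e(n \alpha) \Big | d \alpha .
$$
If $|f(n)| = 1$ for all $n$, then $\log X \ll I_f(X) \leq \sqrt{X}$. The upper bound comes from Parseval's identity, and the lower bound from the solution of Littlewood's conjecture by Konyagin~\cite{Konyagin} and McGehee, Pigno and Smith~\cite{MPS}.

The Liouville function $\lambda$ and the M\"obius function $\mu$ are expected to lie near the top of this range. Improving on work of Balog and Perelli~\cite{BalogPerelli} and of Balog and Ruzsa~\cite{BalogRuzsa}, Pandey and Radziwi\l\l{}~\cite{PR} obtained the lower bound $\gg_{\varepsilon} X^{1/4 - \varepsilon}$ in both cases, writing out the details for $\lambda$. The purpose of this note is to give a simpler proof of their theorem, in the following form.

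\begin{theorem} \label{thm:main}
For $X \geq 2$,
$$
\int_{0}^{1} \Big | \sum_{n \leq X} \lambda(n) e(n \alpha) \Big | d \alpha \gg \frac{X^{1/4}}{(\log X)^{5/2}} .
$$
\end{theorem}

As in \cite{PR}, we examine a weighted exponential sum at the fractions $b/p$, where $p$ is a prime of size $\sqrt{X}$. The simplification comes from the fact that the weight need not be smooth, since only its total variation matters. In particular any monotone weight is admissible. The Lambert series of $\lambda$ supplies such a weight, namely $1/(e^{nt} + 1)$, so there is no kernel to construct.

The same observation gives the more precise result \cite[Theorem 2]{PR}.

\begin{theorem} \label{thm:extended}
Let $f$ be $\lambda$ or $\mu$. If $\chi$ is a Dirichlet character and $\rho = \beta + i \gamma$ is a zero of $L(s, \chi)$, then for $X \geq 2$,
$$
\int_{0}^{1} \Big | \sum_{n \leq X} f(n) e(n \alpha) \Big | d \alpha \gg_{\rho, \chi} \frac{X^{\beta/2}}{(\log X)^{3}} .
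$$
\end{theorem}

The trivial character is allowed, so a zero of $\zeta(s)$ on the critical line gives the exponent $1/4$ for $\mu$ as well.

We briefly compare the argument with earlier work. The closest is that of Li, Sun and Wang~\cite{LSW}. They streamlined the proof in \cite{PR}, and the idea of using the squares in place of a zero of an $L$-function is theirs. Both \cite{PR} and \cite{LSW} first construct a smooth weight, by contour integration in one case and by Poisson summation in the other. They then insert this weight into the $L^1$ norm using Poisson summation and Young's inequality, and finally pass to rational points with the help of a second kernel. Here the first step is replaced by a closed formula, and the other two by one application of orthogonality and the bound for a geometric sum. The price is a power of $\log X$. Thus we obtain the theorems of \cite{PR} in full, but not the sharper bound $I_{\lambda}(X) \gg X^{1/4}$ of \cite{LSW}, or its analogue for zeros of $\zeta(s)$. For arbitrarily large $X$, rather than all $X$, Krause, Li, Sun and Wang~\cite{KLSW} have reached the exponent $1/3 - \varepsilon$ by a longer argument, which takes \cite[Theorem 2]{PR} as an input.

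The individual ingredients also have precedents. Formula \eqref{eq:lambert} below was proved, in a sharper form, by Brent and van de Lune~\cite{BvdL} in connection with P\'olya's conjecture. Proposition~\ref{prop:A} is a variant of \cite[Proposition 1]{PR}, and Bazin and Klurman~\cite{BK} use a related inequality. The count of well-spaced points in its proof is the standard one, as in \cite[Lemma 2.1]{LSW}. The weight in Proposition~\ref{prop:B} is an unsmoothed relative of the kernels of Pintz~\cite{Pintz} used in \cite{PR}. Similar finite sums occur in the identities for $\mu$ of Ramar\'e and Zuniga Alterman~\cite{RZ} and of Daval~\cite{Daval}, who also applies them at a zero of $\zeta(s)$. None of these results is assumed below.

\subsection{Notation}
As usual $e(x) := e^{2 \pi i x}$, and $\| x \|$ is the distance from $x$ to the nearest integer. We denote by $\mathcal{P}$ the set of primes in $(\sqrt{X}, 2 \sqrt{X}]$. Chebyshev's estimates give
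\begin{equation} \label{eq:cheb}
|\mathcal{P}| \gg \sqrt{X} / \log X .
\end{equation}
Implied constants may depend on $\rho$ and $\chi$ when these are present, and are otherwise absolute.

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:extended}}

For $f = \lambda$ or $\mu$ we have $I_f(X) \geq |f(1)| = 1$, so it suffices to prove both theorems for large $X$. They rest on the following inequality.

\begin{proposition} \label{prop:A}
Let $X \geq 2$ and let $f$ be multiplicative. Suppose that $w : (0, \infty) \to \mathbb{C}$ vanishes on $(1, \infty)$ and has total variation at most $V$ on $[1/X, \infty)$. Put
$$
F(x) := \sum_{n \leq x} f(n) w \Big ( \frac{n}{x} \Big ).
$$
Then
$$
\sum_{p \in \mathcal{P}} \Big | p f(p) F \Big ( \frac{X}{p} \Big ) - F(X) \Big | \ll V X \log X \cdot I_f(X).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sum $\sum_{n | m} \lambda(n)$ is $1$ if $m$ is a square and $0$ otherwise. Hence, for $t > 0$,
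$$
\sum_{n \geq 1} \frac{\lambda(n)}{e^{nt} - 1} = \sum_{n, k \geq 1} \lambda(n) e^{-nkt} = \sum_{\ell \geq 1} e^{-\ell^2 t} = \frac{1}{2} \sqrt{\frac{\pi}{t}} + O(1),
$$
on comparing the last sum with an integral. Since $\frac{1}{z + 1} = \frac{1}{z - 1} - \frac{2}{z^2 - 1}$, it follows that
\begin{equation} \label{eq:lambert}
\sum_{n \geq 1} \frac{\lambda(n)}{e^{nt} + 1} = - \frac{c}{\sqrt{t}} + O(1), \qquad c := \frac{(\sqrt{2} - 1) \sqrt{\pi}}{2} > 0 .
\end{equation}

In Proposition \ref{prop:A} take $f = \lambda$ and $w(u) = \mathbf{1}_{u \leq 1} / (X^{u} + 1)$. This weight is monotone with values in $[0, 1]$, so we may take $V = 1$. Let $1 \leq x \leq X$ and $t = (\log X) / x$. The terms $n \leq x$ in \eqref{eq:lambert} add up to $F(x)$, and the others contribute at most $\sum_{n > x} e^{-nt} \leq X^{-1} (1 + 1/t) \ll 1$. Thus
$$
F(x) = - c \sqrt{x / \log X} + O(1) \qquad (1 \leq x \leq X).
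$$
For large $X$ and $p \in \mathcal{P}$ both $F(X/p)$ and $F(X)$ are therefore negative. As $\lambda(p) = -1$, we get
$$
\Big | p \lambda(p) F \Big ( \frac{X}{p} \Big ) - F(X) \Big | \geq p \Big | F \Big ( \frac{X}{p} \Big ) \Big | \gg \frac{X^{3/4}}{\sqrt{\log X}} .
$$
Now \eqref{eq:cheb} and Proposition \ref{prop:A} give $X^{5/4} (\log X)^{-3/2} \ll X \log X \cdot I_{\lambda}(X)$, as required.
\end{proof}

For Theorem \ref{thm:extended} we need a weight adapted to the zero $\rho$.

\begin{proposition} \label{prop:B}
Let $\chi$ be a character modulo $q$ and let $\rho = \beta + i \gamma$ be a zero of $L(s, \chi)$ with $0 < \beta < 1$. Put $h(k) := \chi(k) - 2 \chi(k/2)$, where $\chi(k/2) := 0$ for odd $k$, and
$$
w(u) := \sum_{k \leq 1/u} h(k) \big ( (k u)^{-\rho} - 1 \big ) \qquad (u > 0).
$$
\begin{enumerate}
\item For $X \geq 2$ the total variation of $w$ on $[1/X, \infty)$ is $\ll \log X$.
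\item If $f = \mu$, or if $f = \lambda$ and $\beta > \tfrac 12$, then there is a constant $C \neq 0$ such that
$$
\sum_{n \leq x} f(n) \chi(n) w \Big ( \frac{n}{x} \Big ) = (C + o(1)) x^{\rho} \qquad (x \to \infty).
$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:extended}]
It is classical that $L(s, \chi)$ has no zeros with $\Re s \geq 1$ (see \cite{MV}), so $\beta < 1$. The case $\beta \leq 0$ is trivial, and the case $f = \lambda$, $\beta \leq \tfrac 12$ follows from Theorem \ref{thm:main}. In the remaining cases we apply Proposition \ref{prop:A} to the multiplicative function $f \chi$ and the weight of Proposition \ref{prop:B}. Then $V \ll \log X$ and $|F(x)| \sim |C| x^{\beta}$.

Let $q$ be the modulus of $\chi$. For large $X$ every $p \in \mathcal{P}$ exceeds $q$, so that $|f(p) \chi(p)| = 1$. Since $\beta < 1$, this gives
$$
\Big | p f(p) \chi(p) F \Big ( \frac{X}{p} \Big ) - F(X) \Big | \geq |C| X^{\beta} \Big ( \frac{p^{1 - \beta}}{2} - 2 \Big ) \gg X^{(1 + \beta)/2} .
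$$
By \eqref{eq:cheb} and Proposition \ref{prop:A} we obtain $I_{f \chi}(X) \gg X^{\beta/2} (\log X)^{-3}$. Finally, the finite Fourier expansion $\chi(n) = \sum_{b = 1}^{q} c_b e(bn/q)$ has $|c_b| \leq 1$, whence $I_{f \chi}(X) \leq q I_f(X)$.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}

Put
$$
S(\alpha) := \sum_{n \leq X} f(n) e(n \alpha), \qquad K(\theta) := \sum_{n \leq X} w \Big ( \frac{n}{X} \Big ) e(n \theta).
$$
Let $p \in \mathcal{P}$. If $pm \leq X$ then $m < p$, and so $f(pm) = f(p) f(m)$. Since $\sum_{b = 1}^{p - 1} e(nb/p) = p \mathbf{1}_{p | n} - 1$, orthogonality gives
\begin{align*}
\int_{0}^{1} S(\alpha) \sum_{b = 1}^{p - 1} K \Big ( \frac{b}{p} - \alpha \Big ) d \alpha & = \sum_{n \leq X} f(n) w \Big ( \frac{n}{X} \Big ) (p \mathbf{1}_{p | n} - 1) \\ & = p f(p) F \Big ( \frac{X}{p} \Big ) - F(X).
\end{align*}
It is therefore enough to show that, uniformly in $\alpha$,
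\begin{equation} \label{eq:sup}
\sum_{p \in \mathcal{P}} \sum_{b = 1}^{p - 1} \Big | K \Big ( \frac{b}{p} - \alpha \Big ) \Big | \ll V X \log X .
\end{equation}
By partial summation and the bound for a geometric sum,
$$
|K(\theta)| = \Big | \sum_{N \leq X} \Big ( w \Big ( \frac{N}{X} \Big ) - w \Big ( \frac{N + 1}{X} \Big ) \Big ) \sum_{n \leq N} e(n \theta) \Big | \leq V \min \Big ( X, \frac{1}{2 \| \theta \|} \Big ).
$$
The fractions $b/p$ in \eqref{eq:sup} are distinct and have denominators at most $2 \sqrt{X}$, so they are at least $1/(4X)$ apart modulo $1$. Hence for each integer $0 \leq j \leq 2X$ at most two of them satisfy $j \leq 4 X \| b/p - \alpha \| < j + 1$. The left side of \eqref{eq:sup} is thus at most
$$
2 V \Big ( X + \sum_{1 \leq j \leq 2X} \frac{2X}{j} \Big ) \ll V X \log X .
$$
This proves Proposition \ref{prop:A}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:B}}

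The function $h$ has period $2q$ and sums to zero over a period, so its partial sums are bounded. The series $\sum_{k \geq 1} h(k) k^{-s}$ therefore converges for $\Re s > 0$, and by analytic continuation it equals $(1 - 2^{1 - s}) L(s, \chi)$ there. In particular it vanishes at $s = \rho$, and partial summation gives
$$
\sum_{k \leq z} h(k) k^{-\rho} = - \sum_{k > z} h(k) k^{-\rho} \ll z^{-\beta} \qquad (z \geq 1).
$$
The weight $w$ is zero on $[1, \infty)$. It is continuous, because its $k$th term vanishes at $u = 1/k$. For $0 < u < 1$ with $1/u \notin \mathbb{Z}$ we have
$$
w'(u) = - \rho u^{-\rho - 1} \sum_{k \leq 1/u} h(k) k^{-\rho} \ll \frac{1}{u} .
$$
Integrating this bound over $[1/X, 1]$ proves the first claim.

For the second claim, insert the definitions of $w$ and $h$ and collect terms. This gives
$$
\sum_{n \leq x} f(n) \chi(n) w \Big ( \frac{n}{x} \Big ) = G(x) - 2 G \Big ( \frac{x}{2} \Big ),
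$$
where
$$
G(x) := \sum_{nk \leq x} f(n) \chi(nk) \Big ( \Big ( \frac{x}{nk} \Big )^{\rho} - 1 \Big ) = \sum_{m \leq x} \chi(m) \Big ( \Big ( \frac{x}{m} \Big )^{\rho} - 1 \Big ) \sum_{n | m} f(n).
$$
If $f = \mu$ then only $m = 1$ contributes, and $G(x) = x^{\rho} - 1$ for $x \geq 1$. If $f = \lambda$ then only the squares contribute, and for $\beta > \tfrac 12$ we get
$$
G(x) = x^{\rho} \sum_{\ell \leq \sqrt{x}} \frac{\chi(\ell)^2}{\ell^{2 \rho}} + O(\sqrt{x}) = \big ( L(2 \rho, \chi^2) + o(1) \big ) x^{\rho} .
$$
The asymptotic formula follows, with $C = 1 - 2^{1 - \rho}$ for $\mu$ and $C = (1 - 2^{1 - \rho}) L(2 \rho, \chi^2)$ for $\lambda$. These constants are non-zero, because $|2^{1 - \rho}| > 1$ and because the Euler product for $L(2 \rho, \chi^2)$ converges absolutely when $\beta > \tfrac 12$. \qed

\end{document}
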